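\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\ul}{\underline\lambda}
\newcommand{\jv}{\langle v\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Universality for ballistic annihilation]{Universality and its breakdown for ballistic annihilation dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
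We study the spatially homogeneous Boltzmann equation for hard spheres in $\R^d$ which annihilate with probability $\al$ and scatter elastically otherwise. Convergence to a self-similar profile is known for regular data, when $\al$ lies below a threshold depending on the datum. For $d\ge3$ we prove it for all measures of finite energy, with a threshold independent of the datum and the same nearly optimal rate. We then leave the perturbative regime. For every $d\ge2$ and $\al>1/2$ universality is false: the decay exponent depends on the datum, even among compactly supported radial functions. For every $d\ge2$ and $\al\le1/2$ a profile exists and all rescaled solutions obey common bounds. In sufficiently high dimension, the profile attracts every solution in the whole range $\al\le1/2$, so that $1/2$ is the exact threshold.

\smallskip
\noindent\textbf{Keywords.} Ballistic annihilation, Boltzmann equation, self-similarity, measure solutions, decay exponents.
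\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Physical motivation and setting of the problem}

In probabilistic ballistic annihilation, an encounter between two hard spheres destroys both with probability $\al$ and is an elastic collision otherwise. Such a gas has no conserved quantity, and the role of equilibrium is expected to be played by a self-similar solution. For pure annihilation ($\al=1$), physicists have found that the decay exponents depend on the behavior of the initial datum at small velocities \cite{BRL,KS,Tr}. For $\al<1$, collisions redistribute the velocities, and the simulations of \cite{CDT} suggest that this restores universality (see the discussion in \cite{ABL}). Two questions arise.
\begin{enumerate}[(Q1)]
\item Is there a range of $\al$, independent of the datum, in which all solutions approach the same profile and decay with the same exponents?
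\item Does this range extend up to $\al=1$? If not, where does it end?
\end{enumerate}

Bagland and Lods constructed a profile for $\al$ below an explicit value \cite{BL1}. In dimension three their moment bounds require $\al<2/7$ and their $L^p$ bounds $\al<1/4$. They proved uniqueness for small $\al$ in \cite{BL2}. The closest earlier result, and to our knowledge the best one on convergence, is due to Alonso, Bagland and Lods \cite[Theorem 1.3]{ABL}. It concerns data in a weighted Sobolev space, with more than $4+d/2$ moments and finite entropy and Fisher information. The bound on $\al$ is chosen after the datum, and the proof makes it depend on the norms of the datum.

We answer (Q1) positively for $d\ge3$. We show that the answer to the first part of (Q2) is negative in every dimension, and that in high dimension the range ends exactly at $\al=1/2$.

\subsection{The equation at stake}

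Let $d\ge2$. The velocity distribution solves
\begin{equation}\label{BE}
\partial_tf=(1-\al)\Q_+(f,f)-\Sigma_f\,f,\qquad f(0)=f_0,
\end{equation}
where $\Sigma_f(v)=\int|v-v_*|f(\mathrm dv_*)$ and
\[
\langle\Q_+(f,g),\phi\rangle=\iint|v-v_*|\int_{\mathbb S^{d-1}}\phi(v')\dd\sigma\,f(\mathrm dv)g(\mathrm dv_*),\qquad v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma .
\]
Here $\mathrm d\sigma$ is the uniform probability measure. A datum is \emph{admissible} if it is a nonnegative measure with finite mass and energy which is not a multiple of a Dirac mass. A \emph{solution} is a weakly continuous curve of nonnegative measures with bounded mass and energy, which solves \eqref{BE} in the sense of distributions and whose moments of all orders are locally bounded for $t>0$. Every admissible datum gives rise to a solution (Appendix \ref{app:mom}), and our results hold for any of them. When $f_0$ has moments of all orders we always take the solution whose moments stay bounded near $t=0$, which is unique.

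\subsection{Self-similar variables}

Let $n$, $\bu$ and $T$ be the mass, mean velocity and temperature of $f(t)$, and let $\ell=\sqrt{dT}$. Thus $n\ell^2=\int|v-\bu|^2f(\mathrm dv)$. As in \cite{ABL}, up to a constant factor, we set
\[
f(t,v)=n\,\ell^{-d}\,\psi_{\tau(t)}\Big(\frac{v-\bu}{\ell}\Big),\qquad\tau(t)=\int_0^tn\ell\dd t'.
\]
The measure $\psi_\tau$ is \emph{normalized}: it has unit mass, zero mean and unit second moment. A \emph{profile} is a normalized datum for which $\psi_\tau$ does not depend on $\tau$, that is, a self-similar solution. For a probability measure $\mu$ with mean $\bu$ and variance $\ell^2$ we put
\[
\ba[\mu]=\int\Sigma_\mu\dd\mu,\qquad\bb[\mu]=\ell^{-2}\int\Sigma_\mu(v)|v-\bu|^2\,\mu(\mathrm dv).
\]

\subsection{Notations}

We write $\|h\|$ for the total variation norm, $w_k=1+|v|^k$, $\|h\|_k=\int w_k\dd|h|$ and $\jv=\sqrt{1+|v|^2}$. We also set
\[
U_k(h)=\sup_z\int|v-z|^{-k}h(\mathrm dv).
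\]
The Wasserstein distances are $W_1$ and $W_2$, and $\sigma_1$ is a coordinate of $\sigma$. The letters $G,G',G''$ denote independent centered Gaussian vectors with covariance $\mathrm{Id}/d$, and $\M$ is their law. The spectral gap in $L^2(\M^{-1})$ of the linearized elastic operator
\[
\mathscr Lh=2\Q_+(h,\M)-\Sigma_h\M-\Sigma_\M h
\]
is denoted by $\omega_\star>0$. A constant is \emph{absolute} if it depends neither on $d$, nor on $\al$, nor on the solution. A property holds at \emph{late times} if it holds after some time, which may depend on all three.

\subsection{Main results}

\begin{theo}\label{th:main}
There is an integer $d_0$ with the following property. Assume one of the following.
\begin{enumerate}[(a)]
\item $d\ge3$, the numbers $a>0$ and $\e\in(0,\omega_\star)$ are arbitrary, $\omega=\omega_\star-\e$, and $0<\al<\al_c$ for a suitable $\al_c=\al_c(d,a,\e)>0$.
\item $d\ge d_0$ and $0<\al\le1/2$. Here $a>0$ is a suitable absolute constant and $\omega>0$ a suitable constant depending on $d$.
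\end{enumerate}
Then there is exactly one profile $\psi_\al$. It is a radial integrable function. Set
\[
\ba_\al=\ba[\psi_\al],\quad\bb_\al=\bb[\psi_\al],\quad\zeta=\frac{2\ba_\al}{\ba_\al+\bb_\al},\quad\vartheta=\frac{2(\al\ba_\al+\omega)}{\al(\ba_\al+\bb_\al)},
\]
and $f_\al(t,v)=n\ell^{-d}\psi_\al((v-\bu)/\ell)$. For every admissible datum there are $C,C_1,C_2>0$ such that, at late times,
\[
\int\exp\Big(a\frac{|v-\bu|}{\ell}\Big)\,|f-f_\al|(t,\mathrm dv)\le Ct^{-\vartheta}.
\]
Moreover $\bu(t)$ converges, $n(t)\sim C_1t^{-\zeta}$ and $T(t)\sim C_2t^{-2(1-\zeta)}$.
\end{theo}

\begin{theo}\label{th:compact}
There are absolute constants $a_0,C_0,c>0$ such that the following holds for all $d\ge2$ and $0<\al\le1/2$.
\begin{enumerate}[(i)]
\item For every admissible datum, $\tau(t)\to\infty$ and, at late times,
\[
\int e^{a_0|\xi|}\psi_\tau(\mathrm d\xi)\le C_0,\qquad\frac c{\al t}\le n\ell\le\frac{C_0}{\al t},\qquad n\le t^{-c}.
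\]
\item There exists a radial profile, and every profile is absolutely continuous.
\end{enumerate}
\end{theo}

\begin{theo}\label{th:fail}
Let $d\ge2$ and $1/2<\al<1$. There are $K,\gamma_0>0$, depending only on $\al$, such that the following holds for $0<\gamma\le\gamma_0$.
\begin{enumerate}[(i)]
\item If $f_0$ is the probability density proportional to $|v|^{\gamma-d}\mathbf 1_{|v|<1}$, then there are $c,C>0$ such that $ct^{-K\gamma}\le n(t)\le Ct^{-\gamma/2}$ for $t\ge1$.
\item There is a radial, compactly supported $f_0\in L^1(\R^d)$ for which $\log n(t)/\log t\to0$. For this datum the fourth moment of $\psi_{\tau(t)}$ is unbounded.
\end{enumerate}
\end{theo}

\begin{cor}
For $d\ge d_0$ and $\al\in(0,1)$, the ratio $\log n(t)/\log t$ has a limit common to all admissible data if and only if $\al\le1/2$.
\end{cor}

Some comments are in order.
\begin{itemize}
\item[--] Case (a) of Theorem \ref{th:main} has the rate of \cite{ABL}; the exponents $\zeta$ and $\vartheta$ do not depend on the normalization. All regularity and extra moment assumptions are removed, $\al_c$ is independent of the datum, and any exponential weight is allowed. We also obtain equivalents of $n$ and $T$, rather than of their logarithms.
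\item[--] Case (b) is not a perturbation of the elastic equation. By Theorem \ref{th:fail}, the range of $\al$ in case (b) and in Theorem \ref{th:compact}(i) is optimal, endpoint included. The data of Theorem \ref{th:fail}(i) lie in $L^p$ for some $p>1$, so they have finite entropy.
\item[--] We conjecture that the conclusion of Theorem \ref{th:main}(b) holds for all $d\ge2$, but we do not prove this. Convergence remains open for $\al_c\le\al\le1/2$ when $3\le d<d_0$, and we prove no convergence for $d=2$. We have not computed $\al_c$ or $d_0$. Our counterexamples are unbounded functions, so universality among \emph{bounded} data for $\al>1/2$ is not decided here.
\end{itemize}

\subsection{Strategy of the proof and novelty of the approach}

Theorem \ref{th:main} is deduced from its rescaled form.

\begin{theo}\label{th:resc}
In both cases of Theorem \ref{th:main} there is a radial profile $\psi_\al$ such that every solution satisfies
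\[
\int e^{a|\xi|}\,|\psi_\tau-\psi_\al|(\mathrm d\xi)\le Ce^{-\omega\tau}\qquad\forall\tau\ge\tau_0.
\]
In case (a), $C$ and $\tau_0$ depend only on $d$, $a$ and $\e$.
\end{theo}

The value $1/2$ has a simple origin. Let $\mu=f/n$. The \emph{proportion} of particles which keep a given velocity $v$ decreases at the rate $\Sigma_\mu(v)-\al\ba[\mu]$. The triangle inequality gives $\ba\le2\Sigma_\mu(v)$, a fact already used in the $L^p$ estimates of \cite{BL1,BL2}, and equality is approached at the center of a concentrated distribution. A cold core therefore feeds itself if $\al>1/2$, and we show that it dissolves if $\al\le1/2$.

For small $\al$ we follow the general scheme of \cite{MM,ABL}: entrance in a neighborhood of the Maxwellian, then linear decay. We compare the solution with an exact self-similar solution on successive time windows, in the original velocity variable. No drift term appears, and this is why the solution needs no regularity.

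In high dimension there is no entropy to rely on. We use instead the maximum of a Gaussian smoothing of $\mu$, to show that the distances $|v-v_*|$ become nearly constant. The linearized dynamics is then close to an explicit model, which is contracting. We pass from the model to the true equation by a two-norm argument in the spirit of Doeblin--Fortet and Keller--Liverani \cite{KL}.

\subsection{Organization of the paper}

Section \ref{sec:mom} collects elementary estimates. Part 1 proves Theorems \ref{th:compact} and \ref{th:fail}. Part 2 proves Theorem \ref{th:resc} and then returns to the original variables. Two appendices contain the moment estimates and the linear estimate used for small $\al$.

\section{Evolution of the moments and elementary estimates}\label{sec:mom}

Starting from a positive time, we may assume that $f_0$ has moments of all orders. We use the probability measure $\mu_s=f/n$ and the time $s$ given by $\mathrm ds=n\dd t$, so that $\mathrm d\tau=\ell\dd s$. Writing $\Sigma,\ba,\bb$ for the quantities attached to $\mu_s$, we have
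\begin{equation}\label{eq:mu}
\partial_s\mu=(1-\al)\Q_+(\mu,\mu)-\lambda\mu,\qquad\lambda(v)=\Sigma(v)-\al\ba,\qquad\ul=\inf_v\lambda(v).
\end{equation}
This equation is invariant under translations of $v$, and under dilations of $v$ combined with the inverse dilation of $s$. Below, $X,Y$ are independent with law $\mu_s$, $R=|X-Y|$, and $X'$ is the post-collisional velocity. Conservation of mass, momentum and energy in elastic collisions gives
\begin{equation}\label{eq:ode}
\partial_s\log n=-\al\ba,\qquad\partial_s\log\ell=\tfrac\al2(\ba-\bb),\qquad\partial_s\bu=-\al\E[\Sigma(X)(X-\bu)].
\end{equation}
We have $|v-\bu|\le\Sigma(v)\le|v-\bu|+\ell$ and $\E\Sigma(X)^2\le\E R^2=2\ell^2$. With $m_k=\E|X-\bu|^k$, H\"older's inequality then yields
\begin{equation}\label{eq:ab}
\ell^3m_4^{-1/2}\le\ba\le\sqrt2\,\ell,\qquad\ell\le\bb\le\ell+m_3/\ell^2,\qquad|\partial_s\bu|\le2\al\ell^2 .
\end{equation}
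By \eqref{eq:ode},
\[
\frac{\mathrm d}{\mathrm dt}\frac1{n\ell}=\frac\al2\big(\ba[\psi]+\bb[\psi]\big),\qquad\frac{\mathrm d}{\mathrm dt}\log n=-\al\ba[\psi]\,n\ell .
\]
Hence, if the fourth moment of $\psi_\tau$ is bounded at late times, then
\begin{equation}\label{eq:haff}
c/(\al t)\le n\ell\le C/(\al t),\qquad n\le t^{-c}
\end{equation}
at late times, with $c,C$ depending only on the bound.

Given a starting time $s_0$, define $\mu^{(0)}=\mu$ and
\begin{equation}\label{eq:duh}
\mu^{(j+1)}_s=(1-\al)\int_{s_0}^se^{-\int_{s'}^s\lambda}\,\Q_+(\mu^{(j)}_{s'},\mu_{s'})\dd s'.
\end{equation}
Duhamel's formula reads $\mu_s=e^{-\int_{s_0}^s\lambda}\mu_{s_0}+\mu_s^{(1)}$, and $0\le\mu^{(2)}\le\mu^{(1)}\le\mu$. In particular $\ell$ never vanishes.

\begin{lem}\label{lem:geo}
If $\E\phi(X)=0$, then $\E[R\,\phi(X)\phi(Y)]\le0$. Moreover, for all $z\in\R^d$,
\begin{equation}\label{eq:gap}
\Sigma(z)-\ba/2\ge2^{-12}\,\ba^5/\ell^4.
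\end{equation}
\end{lem}
\begin{proof}
The first statement is classical. It follows from $|x|=c_d\int(1-\cos k\cdot x)|k|^{-d-1}\dd k$. For the second, take $z=0$ and set $r=|X|$, $r_*=|Y|$. By concavity,
\[
R\le\sqrt{r^2+r_*^2}-\frac{X\cdot Y}{\sqrt{r^2+r_*^2}},\qquad\E\frac{X\cdot Y}{\sqrt{r^2+r_*^2}}=\int_0^\infty\big|\E Xe^{-tr^2}\big|^2\frac{\mathrm dt}{\sqrt{\pi t}}\ge0.
\]
Hence $2\Sigma(0)-\ba\ge\E[r+r_*-\sqrt{r^2+r_*^2}]\ge\frac12\E\min(r,r_*)$. The Paley--Zygmund inequality gives $\mathbb P(R>\ba/2)\ge\ba^2/(8\ell^2)$, so $\mathbb P(r>\ba/4)\ge\ba^2/(16\ell^2)$. Therefore $\E\min(r,r_*)\ge2^{-10}\ba^5/\ell^4$.
\end{proof}

\begin{lem}\label{lem:gain}
For every ball $B$ of radius $\rho$, one has $\Q_+(\mu,\mu)(B)\le\min(\ba,2\rho)$. If $0<k\le1/2$, or if $d\ge4$ and $0<k\le2$, then for every $\nu\ge0$,
\[
U_k(\Q_+(\nu,\mu))\le8\iint|v-v_*|^{1-k}\nu(\mathrm dv)\mu(\mathrm dv_*).
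\]
\end{lem}
\begin{proof}
Take the first axis through $z$ and $(v+v_*)/2$. Then $|v'-z|\ge\frac12|v-v_*|\sqrt{1-\sigma_1^2}$. The variable $|\sigma_1|$ decreases stochastically with $d$, and the case $d=2$ gives $\mathbb P(\sqrt{1-\sigma_1^2}\le x)\le x$. This proves the first bound, and the second for $k\le1/2$. For $d\ge4$, use $\int(1-\sigma_1^2)^{-1}\dd\sigma=\frac{d-2}{d-3}\le2$.
\end{proof}

The next lemma is a dimension-free form of standard Povzner estimates. It is proved in Appendix \ref{app:mom}.

\begin{lem}\label{lem:pov}
The constants below are independent of $d$, $\al$ and the solutions.
\begin{enumerate}[(i)]
\item For $k\ge3$, one has $2\int w_k(v')\dd\sigma\le\frac78w_k(v)+C_kw_k(v_*)$.
\item For $k\ge4$, the moments $M_k=\E|X-z|^k$ about a fixed point satisfy $\partial_sM_k\le-\frac18M_{k+1}+C_kM_1M_k$.
\item If $f,\tilde f$ solve \eqref{BE}, $h=f-\tilde f$ and $g=f+\tilde f$, then
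\[
\tfrac{\mathrm d}{\mathrm dt}\|h\|_4+\tfrac1{16}\|g\|\,\|h\|_5\le C\|g\|_5\|h\|_4 .
\]
\item If $\al\le1/2$ and $\E|X|\le K$ on $[0,S]$, then $\E e^{s|X|/4}\le C(K,S)$ for $s\in[0,S]$.
\end{enumerate}
\end{lem}

\part{The threshold $\al=1/2$}

\section{Absence of concentration for $\al\le1/2$}

In this section $\al\le1/2$, so that $\ul\ge0$. Set $k=2^{-15}$ and $\kappa=k\al/4$. The key inequality is
\begin{equation}\label{eq:key}
\ul-k\,\partial_s\log\ell=\ul+\tfrac{k\al}2(\bb-\ba)\ge\kappa\ell .
\end{equation}
If $\ba\le\ell/2$, it follows from $\bb\ge\ell$. Otherwise $\ul\ge2^{-17}\ell$ by \eqref{eq:gap}, while $\frac{k\al}2(\ba-\bb)\le2^{-18}\ell$ and $\kappa\le2^{-18}$.

Take $s_0=0$ in \eqref{eq:duh}. Lemma \ref{lem:gain}, Jensen's inequality and \eqref{eq:key} give
\begin{equation}\label{eq:Uk}
\ell^kU_k(\mu_s^{(1)})\le8\int_0^\tau e^{-\kappa(\tau-\tau')}(\ba/\ell)^{1-k}\dd\tau'\le12/\kappa .
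\end{equation}

\begin{prop}\label{prop:nc}
The integral $\int\ul\dd s$, taken over the whole evolution, is infinite. Consequently $\tau\to\infty$, the mass of the atoms of $\mu_s$ tends to zero, and at late times
\begin{equation}\label{eq:nc}
\sup_z\psi_\tau(B(z,\e_0))\le1/4,
\end{equation}
where $\e_0>0$ depends only on a lower bound for $\al$.
\end{prop}
\begin{proof}
Suppose that $\int\ul\dd s<\infty$. We claim that, along some sequence of times, $\ell\to0$ and $\mu_s^{(1)}(B(\bu,L\ell))\to0$ for every $L$.

If $\tau\to\infty$, then $\ell\to0$ by \eqref{eq:key}. Moreover $\int(\ba/\ell)^5\dd\tau<\infty$ by \eqref{eq:gap}, so the middle term of \eqref{eq:Uk} tends to zero. The claim follows in this case.

If $\tau$ stays bounded, then $\int\ba\dd s<\infty$, so $n$ is bounded below and $s$ ranges over $[0,\infty)$. Since $\int\ell\dd s<\infty$, we have $\ell\to0$ along a sequence. By Lemma \ref{lem:gain}, the $\mu_s^{(1)}$-measure of a ball of radius $\rho$ is at most $\int_0^\infty\min(\ba,2\rho)\dd s'$, which tends to zero with $\rho$. The claim follows again.

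Now $\mu_s\le\mu_0+\mu_s^{(1)}$, so Chebyshev's inequality gives $\mu_0(B(\bu,L\ell))\ge1-L^{-2}-o(1)$. Thus $\mu_0$ has an atom of mass at least $1-L^{-2}$ for every $L$, which is excluded.

Finally, $\ul\le\ell$ shows that $\tau\to\infty$. The other statements follow from \eqref{eq:Uk} and $\|\mu_s-\mu_s^{(1)}\|\le e^{-\int_0^s\ul}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:compact}]
\emph{Step 1: a time window.} Take some time as the origin and normalize $\mu_0$. For $s\le1/40$, \eqref{eq:ode} and \eqref{eq:ab} give $\ell\le2$ and $|\bu|\le1$. In particular $n$ stays positive, so this window corresponds to a bounded interval of $t$. By Lemma \ref{lem:pov}(iv), if $\ell\ge\ell_0$ on the window, then
\begin{equation}\label{eq:win}
\int e^{s\ell_0|\xi|/4}\psi_{\tau(s)}(\mathrm d\xi)\le C\qquad(0\le s\le1/40)
\end{equation}
with $C$ absolute. If \eqref{eq:nc} holds at the origin, we may take $\ell_0=\e_0/2$. Indeed $\|\partial_s\mu\|\le2\ba\le6$, so no ball of radius $\e_0$ has mass above $1/2$ on the window. By continuity, every late time is the endpoint of a window starting at a late time. This proves the exponential bound for $\al\ge1/64$.

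\emph{Step 2: small $\al$.} Let $\al\le1/64$. Lemma \ref{lem:pov}(ii) and \eqref{eq:ab} give $\partial_sm_4\le-\frac18m_5+C\ell m_4$; the motion of the center contributes at most $4|\partial_s\bu|m_3\le4\ell m_4$. Moreover $\bb\le2m_5/m_4$ and $m_5\ge m_4^{5/4}$. Hence $\mathcal K=m_4/\ell^4$ satisfies
\[
\partial_\tau\log\mathcal K\le-(\tfrac18-4\al)\,\frac{m_5}{\ell m_4}+C\le-\tfrac1{16}\mathcal K^{1/4}+C.
\]
So $\mathcal K\le C$ and $\bb\le C\ell$ for $\tau\ge1$, and Step 1 applies with an absolute $\ell_0$. In this case the exponential bound holds for all $\tau\ge2$. Together with \eqref{eq:haff}, this proves (i).

\emph{Step 3: existence.} We use a dynamical fixed point argument, as in \cite{BL1}, on a different convex set. Let $\mathcal S_\tau$ be the map $\psi_0\mapsto\psi_\tau$. By \eqref{eq:key} and \eqref{eq:Uk}, for $H\ge12/\kappa$ the condition $U_k\le H$ is preserved by $\mathcal S_\tau$. We take $H\ge U_k(\M)$. This condition implies \eqref{eq:nc} for some $\e_0$.

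For small $\tau>0$, let $\mathcal Z_\tau$ be the set of radial normalized measures with $U_k\le H$ and $\int e^{\tau\e_0|\xi|/16}\dd\psi\le C$, where $C$ is the constant in \eqref{eq:win}. This set is convex and weakly compact. By \eqref{eq:win} it contains $\mathcal S_\tau\M$ and is mapped into itself by $\mathcal S_\tau$. Propagation of moments, weak compactness and uniqueness show that $\mathcal S_{\tau'}\psi$ is weakly continuous in $(\tau',\psi)$ on any set where all moments are bounded. Tychonoff's theorem gives a fixed point $\psi^j$ of $\mathcal S_{2^{-j}}$ for all large $j$. Being periodic, $\psi^j$ satisfies the bound in (i). A weak limit point of $(\psi^j)$ is fixed at all dyadic times, so it is a profile.

\emph{Step 4: absolute continuity.} By (i), \eqref{eq:ab} and \eqref{eq:gap}, at late times
\begin{equation}\label{eq:coer}
\lambda(v)\ge\Sigma(v)-\ba/2\ge c\,\ell
\end{equation}
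with $c$ absolute. Take $s_0$ late in \eqref{eq:duh}. Since $\|\Q_+(\mu-\mu^{(1)},\mu)\|\le\sqrt2\,\ell\,\|\mu-\mu^{(1)}\|^{1/2}$, we obtain
\begin{equation}\label{eq:rem}
\|\mu_s-\mu_s^{(2)}\|\le Ce^{-c(\tau-\tau(s_0))}.
\end{equation}
The measure $\mu^{(2)}$ is dominated by a mixture of measures $\Q_+(\varsigma,\delta_v)$, with $\varsigma$ uniform on a sphere. Write $v'=v+((v_*-v)\cdot e)e$, where $e\in\mathbb S^{d-1}$ has an absolutely continuous law. For each $e$, the law of $(v_*-v)\cdot e$ under $\varsigma$ is absolutely continuous. Using polar coordinates about $v$, we see that $\Q_+(\varsigma,\delta_v)$, and hence $\mu^{(2)}$, is absolutely continuous. By \eqref{eq:rem}, a profile has no singular part.
\end{proof}

\section{Anomalous decay for $\al>1/2$}

\begin{proof}[Proof of Theorem \ref{th:fail}]
Let $f_0$ be radial, and let $F(\rho)=f_0(B_\rho)$ be the mass of the centered ball of radius $\rho$. For $\rho\le1$ we take $F(\rho)=\rho^\gamma$ in (i) and $F(\rho)=(\log(e/\rho))^{-\gamma}$ in (ii), and $F=1$ beyond. In both cases
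\begin{equation}\label{eq:slow}
F(L\rho)\le L^\gamma F(\rho)\qquad(L\ge1).
\end{equation}
Fix $\pi_0\in(\frac1{2\al},1)$ and $\beta>0$ with $1+\beta<2\al\pi_0$. Set $L=8/(\beta(1-\pi_0))$ and $K=6/\beta$. We take $\gamma$ so small that
\[
K\gamma\le\tfrac12,\qquad\gamma^\gamma>\pi_0,\qquad2\al e^{-\gamma}\pi_0\ge1+\beta,\qquad L^\gamma\pi_0+4L\gamma\le\tfrac{1+\pi_0}2 .
\]

The solution stays radial. Since $\Sigma$ is even and convex, $M\le\Sigma(v)\le M+|v|$, where $M=\E|X|$. Let $\Gamma(s)=\exp\int_0^s(\al\ba-M)$. Duhamel's formula and Lemma \ref{lem:gain} give, for every $r>0$,
\begin{equation}\label{eq:two}
\Gamma(s)e^{-rs}F(r)\le\mu_s(B_r)\le\Gamma(s)F(r)+2r\int_0^s\frac{\Gamma(s)}{\Gamma(s')}\dd s'.
\end{equation}
Pairs with exactly one particle in $B_r$ show that $\ba\ge2\mu_s(B_r)(M-r)_+$. Therefore
\begin{equation}\label{eq:feed}
\mu_s(B_r)\ge e^{-\gamma}\pi_0\quad\Longrightarrow\quad\al\ba-M\ge\beta M-2r .
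\end{equation}

Set $\rho(s)=\gamma/(1+s)$ and $\pi(s)=\Gamma(s)F(\rho(s))$. By \eqref{eq:two}, $e^{-\gamma}\pi\le\mu_s(B_\rho)\le1$. We claim that $\pi>\pi_0$ at all times. This holds at $s=0$. Suppose that $s$ is the first time at which $\pi=\pi_0$. By \eqref{eq:slow},
\[
\frac{\Gamma(s)}{\Gamma(s')}\le\Big(\frac{1+s}{1+s'}\Big)^\gamma\qquad(s'\le s).
\]
So \eqref{eq:two} gives $\mu_s(B_{L\rho})\le L^\gamma\pi_0+4L\gamma\le\frac{1+\pi_0}2$, and hence $M\ge\frac{1-\pi_0}2L\rho=4\rho/\beta$. By \eqref{eq:slow} and \eqref{eq:feed}, $\partial_s\log\pi\ge\beta M-3\rho>0$ at this time, a contradiction.

Thus \eqref{eq:feed} holds with $r=\rho(s)$ at all times, and
\[
\beta\int_0^sM\le\log\Gamma(s)+2\gamma\log(1+s),\qquad\frac{\pi_0}{F(\rho)}\le\Gamma(s)\le\frac{e^\gamma}{F(\rho)}.
\]
Since $\exp(-2\int_0^sM)\le n\le1/\Gamma$ and $s\le t$, we obtain $n\ge c(1+t)^{-K\gamma}$. It follows that $s\ge c\sqrt t$ for $t\ge1$. In case (i), we also get $n\le Cs^{-\gamma}\le Ct^{-\gamma/2}$.

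In case (ii), $\log\Gamma=o(\log s)$. For any $\e\in(0,\gamma)$, the radius $r=\e/(1+s)$ satisfies $F(r)/F(\rho)\to1$. By \eqref{eq:two}, \eqref{eq:feed} applies with this $r$ at late times. Since $\e$ is arbitrary, $\int_0^sM=o(\log s)$, and so $\log n=o(\log t)$. The last assertion follows from \eqref{eq:haff}.
\end{proof}

\part{Stability analysis}

\section{Small annihilation probability}

Here $d\ge3$ is fixed, $\al\le1/64$, and constants may depend on $d$ but not on the solution. We use two published results, transposed to our normalization.
\begin{enumerate}[(R1)]
\item (Lu and Mouhot \cite{LM}.) There is $C$, depending only on $d\ge3$, such that the conservative measure solution of the elastic equation with any normalized datum satisfies $\|F(t)-\M\|\le Ce^{-\omega_\star t}$.
\item (Bagland and Lods \cite[Theorem 3.1]{BL2}; see \cite[Lemma 3.1]{ABL}.) For small $\al$ there is a smooth radial profile $\psi_\al$, and $\int w_5(|\psi_\al-\M|+|\nabla(\psi_\al-\M)|)\to0$ as $\al\to0$.
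\end{enumerate}
We also need the following estimate, proved in Appendix \ref{app:lin}.

\begin{lem}\label{lem:lin}
On signed measures, $\|e^{t\mathscr L}h\|_4\le C\|h\|_4$. If $h$ has zero mass, momentum and energy, then $\|e^{t\mathscr L}h\|_4\le C(1+t)e^{-\omega_\star t}\|h\|_4$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:resc}, case (a)]
For $\tau\ge2$ all moments of $\psi_\tau$ are bounded by absolute constants. Restart \eqref{BE} from $f(0)=\psi_\tau$ and let $t\in[0,L]$, with $\al L$ small. By \eqref{eq:ode}, $n$, $\ell$ and $\bu$ move by $O(\al L)$. At $t=L$ the rescaled time is $\tau'=\tau+L(1+O(\al L))$.

\emph{Step 1: entrance.} Let $F$ be the elastic solution with datum $\psi_\tau$. The difference $f-F$ obeys Lemma \ref{lem:pov}(iii) with an additional source $\al\|\Q_+(f,f)\|_4\le C\al$. Hence $\|f(L)-F(L)\|_4\le C_L\al$, and (R1) gives
\[
\|\psi_{\tau'}-\M\|\le C_L\al+Ce^{-\omega_\star L}.
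\]
We interpolate with the moment bounds, choose $L$ large and then $\al$ small. For each $\eta>0$, this gives $\|\psi_\tau-\M\|_5\le\eta$ whenever $\al\le\al(\eta)$ and $\tau\ge\tau(\eta)$.

\emph{Step 2: contraction.} Let $\tau\ge\tau(\eta)$, let $\tilde f$ be the self-similar solution with datum $\psi_\al$, and let $h=f-\tilde f$. Then $h(0)$ has zero mass, momentum and energy. For $\al$ small in terms of $\eta$ and $L$, both $f$ and $\tilde f$ stay within $C\eta$ of $\M$ in $\|\cdot\|_5$. Therefore
\[
\|\partial_th-\mathscr Lh\|_4\le C(\eta+\al)\|h\|_5,\qquad\int_0^L\|h\|_5\dd t\le C_L\|h(0)\|_4,
\]
the second bound coming from Lemma \ref{lem:pov}(iii). By Lemma \ref{lem:lin},
\[
\|h(t)\|_4\le\big[C(1+t)e^{-\omega_\star t}+C_L(\eta+\al)\big]\|h(0)\|_4\qquad(t\le L).
\]
The parameters $(n,\bu,\ell)$ of $f(t)$ and $\tilde f(t)$ differ by at most $C\|h(t)\|_4$. By (R2), a change of the normalizing parameters changes the normalized image of $\tilde f(t)$ by a proportional amount in $\|\cdot\|_4$. So the normalization of $f(t)$ is within $C\|h(t)\|_4$ of $\psi_\al$, with $C$ independent of $L$. Choosing successively $L$, $\eta$ and $\al$, we obtain
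\[
\|\psi_{\tau'}-\psi_\al\|_4\le e^{-(\omega_\star-\e/4)L}\|\psi_\tau-\psi_\al\|_4,
\]
with a bounded factor at intermediate times. Iteration gives $\|\psi_\tau-\psi_\al\|_4\le Ce^{-(\omega_\star-\e/2)\tau}$.

\emph{Step 3: the weight.} Let $\theta=\e/(2\omega_\star)$ and $A=a/\theta$. Apply Lemma \ref{lem:pov}(iv) on windows of length $S=8A$. For small $\al$ we have $\ell\in[1/2,2]$ and $|\bu|\le1$ on such windows. Hence $\int e^{A|\xi|}\dd\psi_\tau\le C$ for $\tau\ge\tau_0$, and the same bound holds for $\psi_\al$. H\"older's inequality gives
\[
\int e^{a|\xi|}\dd|\psi_\tau-\psi_\al|\le C\|\psi_\tau-\psi_\al\|^{1-\theta}\le Ce^{-(\omega_\star-\e)\tau}.\qedhere
\]
\end{proof}

\section{High dimension: approach to the Maxwellian}\label{sec:entry}

In this section $\al\le1/2$, all times are late, and $c,C$ are absolute. The moment bounds of Theorem \ref{th:compact} and \eqref{eq:coer} are therefore available. We measure the spread of the interparticle distances by
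\[
\V=\Var_{\psi_\tau}(|\xi|^2)+\sup_{|e|=1}\int(e\cdot\xi)^2\,\psi_\tau(\mathrm d\xi).
\]

\subsection{Concentration of the distances}

For $\theta>0$ and $z\in\R^d$, let $F(\theta,z)=\E e^{-\theta|X-z|^2}$.

\begin{lem}\label{lem:max}
For every $\eta>0$ there are $p\ge1$, $c_\eta>0$ and $d_\eta$, depending only on $\eta$, with the following property. Suppose that $d\ge d_\eta$, $\V>\eta$ and $F(\theta,z)=\max F(\theta,\cdot)=e^{-p}$. Then $\partial_\tau F(\theta,z)\le-c_\eta F(\theta,z)$.
\end{lem}
\begin{proof}
Normalize so that $\ell=1$ and $z=0$. Write $r=|X|$, $g=e^{-\theta r^2/2}$, $g_*=e^{-\theta|Y|^2/2}$ and $\bar g=\E g$, so that $F=\E g^2$. Jensen's inequality at the point $\bu$ gives $\theta\ge p$. The Hessian of $F(\theta,\cdot)$ is nonpositive at $0$, that is,
\begin{equation}\label{eq:hess}
\E[(e\cdot X)^2g^2]\le F/(2\theta)\qquad(|e|=1).
\end{equation}

\emph{Step 1: the evolution of $F$.} We have $|v'|^2=A(1+b\sigma_1)$, with $A=(|v|^2+|v_*|^2)/2$ and $|b|\le1$. Use Taylor's formula for $|\sigma_1|\le1/2$, and $\mathbb P(|\sigma_1|>1/2)\le4/d$ otherwise. This gives $\int e^{-\theta|v'|^2}\dd\sigma\le e^{-\theta A}+C/d$, whence
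\[
\partial_\tau F\le I_\al+C/d,\qquad I_\al=(1-\al)\E[Rgg_*]-\E[\Sigma g^2]+\al\ba F .
\]
The quantity $I_\al$ is affine in $\al$. Apply Lemma \ref{lem:geo} to $g-\bar g$, and set $\Lambda=\Sigma(X)-\ba/2\ge c$. We find
\[
I_0\le-\E[\Sigma(g-\bar g)^2]\le-c\Var g,\qquad I_{1/2}\le-\E[\Lambda\,g(g-\bar g)].
\]

\emph{Step 2: the sign of $I_{1/2}$.} Define $r_1$ by $e^{-\theta r_1^2/2}=\bar g$, and let
\[
\Lambda_1=\E\sqrt{r_1^2+|Y|^2}-\ba/2\ge0.
\]
Since $\big|R-\sqrt{r^2+|Y|^2}\big|\le2|X\cdot Y|/|Y|$, we have $|\Lambda-\Lambda_1|\le|r-r_1|+\epsilon(X)$, where $\E[\epsilon^2g^2]\le2F/\theta$ by \eqref{eq:hess}. Moreover $e^{x^2/2}\ge x$ gives
\begin{equation}\label{eq:layer}
|r-r_1|\min(g,\bar g)\le\theta^{-1/2}\max(g,\bar g).
\end{equation}
Consequently $\bar g\,\E[|\Lambda-\Lambda_1|g]\le CF/\sqrt p$. Considering separately the cases $g\ge\bar g$ and $g<\bar g$, one checks that
\[
\Lambda\,g(g-\bar g)\ge c(g-\bar g)_+^2+\Lambda_1\bar g(g-\bar g)-|\Lambda-\Lambda_1|\,g\bar g .
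\]
The middle term has zero expectation. With $\delta^2=\E(g-\bar g)_+^2/F\le1$, we conclude that
\begin{equation}\label{eq:dF}
\partial_\tau F\le-c\,\delta^2F+CF/\sqrt p+C/d .
\end{equation}

\emph{Step 3: $\delta$ is not small.} We have $\E(\bar g-g)_+^2\le\bar g\,\E(g-\bar g)_+\le\delta F$, so $\Var g\le2\delta F$. Suppose that $\delta\le1/32$. Then $\bar g^2\ge F/2$, and the event $\mathcal E=\{|g-\bar g|\le\bar g/2\}$ has probability at least $1-16\delta$. By \eqref{eq:layer} and \eqref{eq:hess},
\[
|r-r_1|\le2/\sqrt p\ \text{ on }\mathcal E,\qquad\E[(e\cdot X)^2\mathbf 1_{\mathcal E}]\le4/p .
\]
Since $e\cdot(X-\bu)$ is centered with variance at most $1$, it follows that $|\bu|\le C(\sqrt\delta+1/\sqrt p)$. Thus, on $\mathcal E$, $|X-\bu|$ is nearly constant and $e\cdot(X-\bu)$ is small in $L^2$. The moment bounds control the complement of $\mathcal E$. So there are $\delta_\eta>0$ and $p_\eta$ such that $\delta\le\delta_\eta$ and $p\ge p_\eta$ imply $\V\le\eta$.

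Under our assumption, therefore, $\delta>\delta_\eta$. In \eqref{eq:dF}, choose first $p$ and then $d$ large.
\end{proof}

\begin{prop}\label{prop:V}
For $d$ larger than an absolute constant, $\V\le C/d$ at late times. Moreover, in the normalization $\ell=1$, $\bu=0$,
\begin{equation}\label{eq:drift}
\begin{gathered}
|\partial_s\ell|+|\partial_s\bu|\le C/d,\\
\sup_z|\Sigma(z)-\langle z\rangle|+\|R-\sqrt2\|_{L^2}+\|\Sigma(X)-\sqrt2\|_{L^2}\le C/\sqrt d .
\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: $\liminf\V\le\eta$ for $d\ge d(\eta)$.} Suppose that $\V>\eta$ at all late times. By Proposition \ref{prop:nc}, at some late time $\tau_0$ all atoms have mass less than $e^{-p}$. So $\max_zF(\theta_0,z)<e^{-p}$ for some $\theta_0$. Let
\[
\theta(\tau)=\theta_0\,e^{-c_\eta(\tau-\tau_0)/(2p)}.
\]
Suppose that $\max_zF(\theta(\tau),z)$ reaches $e^{-p}$ for a first time, at a point $z$. In the notation of Lemma \ref{lem:max}, $\theta r^2=p-\log(g^2/F)$. Relative entropy being nonnegative, $\E[\theta r^2g^2]\le pF$. Hence, at that time,
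\[
\frac{\mathrm d}{\mathrm d\tau}F(\theta(\tau),z)\le-c_\eta F+\frac{c_\eta}2F<0,
\]
which is absurd. So $e^{-\theta\ell^2}\le F(\theta,\bu)<e^{-p}$ for all $\tau\ge\tau_0$. This means that $\ell^2$ grows at least like $e^{c_\eta\tau/(2p)}$.

Now take an integer $q>2p/c_\eta$, and let $N=\E|X|^{2q}\ge(\ell^2+|\bu|^2)^q$. We have
\[
\int|v'|^{2q}\dd\sigma\le\Big(1+\frac{C_q}d\Big)\frac{|v|^{2q}+|v_*|^{2q}}2,
\]
and the moment bounds give $\E[\Sigma|X|^{2q}]\le C_q\ell N$. Therefore $\partial_\tau N\le(1/\sqrt2+C_q/d)N\le N$ for large $d$. So $\ell^2=O(e^{\tau/q})$, a contradiction.

\emph{Step 2: trapping.} Normalize so that $\ell=1$ and $\bu=0$, and assume $\V\le1$. The variable $|X-z|^2$ has mean $\langle z\rangle^2$ and variance at most $4\langle z\rangle^2\V$. Hence $\big\||X-z|-\langle z\rangle\big\|_{L^2}\le2\sqrt\V$ for all $z$. This gives the second line of \eqref{eq:drift}, with $C\sqrt\V$ on the right. By \eqref{eq:ode} and the Cauchy--Schwarz inequality, it also gives $|\partial_s\ell|+|\partial_s\bu|\le C\V$.

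Let $y$ be either $|v|^2$ or $e\cdot v$. Then $y(v')=(y(v)+y(v_*))/2+\chi$, with $\int\chi\dd\sigma=0$ and $\E[R\chi^2]\le C/d$. Put $\tilde y=y-\E y$. By Lemma \ref{lem:geo},
\begin{align*}
\partial_s\Var y&=\tfrac{1-\al}2\E[R\,\tilde y(X)\tilde y(Y)]-\tfrac{1+\al}2\E[\Sigma\tilde y^2]+\al\ba\Var y+(1-\al)\E[R\chi^2]\\
&\le-\big(\tfrac{1+\al}2(1-2\sqrt\V)-\sqrt2\,\al\big)\Var y+C/d .
\end{align*}
For $\al\le1/2$,
\begin{equation}\label{eq:25}
\tfrac{1+\al}2-\sqrt2\,\al\ge\tfrac34-\tfrac1{\sqrt2}>\tfrac1{25}.
\end{equation}
The motion of $\bu$ and $\ell$ adds $O(\V^2)$. So the upper right derivative of $\V$ in $\tau$ is at most
\[
-\big(\tfrac1{25}-C\sqrt\V\big)\V+C/d.
\]
Apply Step 1 with a small absolute $\eta$. For large $d$, the solution enters the region $\{\V\le2\eta\}$ and stays there, and $\limsup\V\le C/d$.
\end{proof}

\subsection{Gaussian approximation and regular part}

\begin{prop}\label{prop:W}
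For large $d$ and at late times, $W_2(\psi_\tau,\M)\le Cd^{-1/6}$. Moreover, if $s_0$ in \eqref{eq:duh} is late, then $\ell^2U_2(\mu_s^{(2)})\le C$ for all $s\ge s_0$. Both bounds hold for any profile in place of $\psi_\tau$ and of the rescaled $\mu^{(2)}_s$.
\end{prop}
\begin{proof}
Let $\tilde\Q\psi$ be the law of $(X+Y)/2+G/\sqrt2$ when $X,Y$ have law $\psi$. We have $\tilde\Q\M=\M$. For centered $\psi$, independent optimal couplings give $W_2(\tilde\Q\psi,\M)\le W_2(\psi,\M)/\sqrt2$, as in Tanaka's argument \cite{Ta}.

Use \eqref{eq:drift} and the coupling $\sigma=G/|G|$. For every smooth $1$-Lipschitz function $\phi$ we get
\[
\partial_\tau\langle\psi,\phi\rangle=b\,\langle\tilde\Q\psi-\psi,\phi\rangle+O(d^{-1/2}),\qquad b=\sqrt2(1-\al).
\]
So $\psi_\tau$ is within $Cd^{-1/2}$, in $W_1$, of
\[
e^{-b(\tau-\tau_0)}\psi_{\tau_0}+\int_{\tau_0}^\tau be^{-b(\tau-\tau')}\tilde\Q\psi_{\tau'}\dd\tau'.
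\]
Fourth moments being bounded, $W_2\le CW_1^{1/3}$. By convexity of $W_2^2$, the number $w=\limsup W_2(\psi_\tau,\M)$ satisfies $w\le w/\sqrt2+Cd^{-1/6}$.

Next, \eqref{eq:drift} gives
\begin{equation}\label{eq:quarter}
\ul\ge\ell/4,\qquad|\partial_\tau\log\ell|\le1/20 .
\end{equation}
Let $y_j=\ell^jU_j(\mu^{(j)})$, so that $y_0=1$. By Lemma \ref{lem:gain}, for $j=1,2$,
\[
y_j(\tau)\le8\int_{\tau_0}^\tau e^{-(1/4-j/20)(\tau-\tau')}y_{j-1}(\tau')\dd\tau'.
\]
This bounds $y_2$. For a profile, let $\tau\to\infty$ and use \eqref{eq:rem}.
\end{proof}

\section{High dimension: stability result}

Let $\psi_\al$ be a radial profile, given by Theorem \ref{th:compact}. For a function $\phi\in C^2(\R^d)$, set
\[
N_j(\phi)=\sup_v\frac{|D^j\phi(v)|}{\varpi_j(v)},\qquad\varpi_0=w_4,\quad\varpi_1=w_3,\quad\varpi_2=1+\frac{|v|^2}{100},
\]
where $|D^2\phi|$ is the operator norm. Taylor's formula with a step proportional to $\jv$ gives
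\begin{equation}\label{eq:interp}
N_1\le\delta N_2+C_\delta N_0\qquad(0<\delta\le1),
\end{equation}
uniformly in $d$. We define $\|h\|_*=\sup\{\langle h,\phi\rangle:N_0(\phi)+N_2(\phi)\le1\}$.

\begin{prop}\label{prop:weak}
For $d$ larger than an absolute constant and $\al\le1/2$, every solution satisfies $\|\psi_\tau-\psi_\al\|_*=O(e^{-c\tau})$, with $c>0$ absolute.
\end{prop}

\subsection{The adjoint problem}

Fix a late $s_0$ in \eqref{eq:duh}. Take a much later time $\tau$ as the origin, and normalize so that $\mu_0=\psi_\tau$. Let $\nu_s$ solve \eqref{eq:mu} with $\nu_0=\psi_\al$, and let $h=\mu-\nu$. We work on $0\le s\le L$.

The constants $c,C$ are absolute, and $C_L$ depends only on $L$. The symbol $o(1)$ denotes a quantity which tends to zero as $d\to\infty$ with $L$ fixed, uniformly in everything else, provided $\tau$ is late enough. For random variables it is meant in every $L^q$, $q<\infty$.

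By \eqref{eq:drift}, both $\mu_s$ and $\nu_s$ have $\ell=1+o(1)$ and $\bu=o(1)$. Let $\bar\mu=(\mu^{(2)}+\nu)/2$. By \eqref{eq:rem} and Proposition \ref{prop:W}, this measure has mass $1+o(1)$, bounded moments and $U_2(\bar\mu)\le C$. Up to the mass factor, it is the law of a vector $Y=G'+o(1)$, and the same is true of $\nu$. In the equation for $h$, replace $(\mu+\nu)/2$ by $\bar\mu$. We obtain
\begin{equation}\label{eq:dual}
\partial_s\langle h,\phi\rangle=\langle h,\mathcal L_s\phi\rangle+O(\epsilon_\tau)N_0(\phi),\qquad\mathcal L\phi=\mathcal G\phi-\hat\lambda\phi,
\end{equation}
where $\epsilon_\tau=Ce^{-c(\tau-\tau(s_0))}$, $\hat\lambda=\Sigma_{\bar\mu}-\al\ba[\mu]$, and
\[
\mathcal G\phi(v)=\int|v-v_*|\Big(2(1-\al)\!\int\phi(v')\dd\sigma-\phi(v_*)+2\al\langle\nu,\phi\rangle\Big)\bar\mu(\mathrm dv_*).
\]
Note that $\hat\lambda=\jv(1+o(1))-\sqrt2\,\al$ lies between $\jv/4$ and $2\jv$.

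\begin{lem}\label{lem:LY}
The problem $\partial_t\phi_t=\mathcal L_{L-t}\phi_t$ has a solution on $[0,L]$ with $(N_0+N_2)(\phi_t)\le C_L(N_0+N_2)(\phi_0)$. If $N_2(\phi_0)\le A$ and $N_0(\phi_t)\le Ae^{-t/25}+B$ on $[0,L]$, then $N_2(\phi_t)\le CAe^{-ct}+CB$.
\end{lem}
\begin{proof}
Fix a unit vector $e$. Write $R=|v-v_*|$ and $\mathbf n=(v-v_*)/R$. Then
\[
\partial_eR=e\cdot\mathbf n,\quad|\partial_e^2R|\le\frac1R,\quad\mathbf t:=\partial_ev'=\frac{e+(e\cdot\mathbf n)\sigma}2,\quad\partial_e^2v'=\frac\sigma2\,\partial_e^2R .
\]
Consequently,
\[
\partial_e^2[R\phi(v')]=R\,D^2\phi(v')[\mathbf t,\mathbf t]+O(|\nabla\phi(v')|)+O(|\phi(v')|/R).
\]
We have $\jv/R\le1+\langle v_*\rangle/R$. The bound on $U_2(\bar\mu)$ and the Cauchy--Schwarz inequality then give $\int\langle v_*\rangle^4R^{-1}\dd\bar\mu\le C/\jv$; the same bound justifies differentiation under the integral. Hence all terms of $\partial_e^2\mathcal L\phi$ that do not contain $D^2\phi$ are bounded by $C\jv^3(N_0+N_1)$.

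For the leading term, put $S=\jv$ and $v_*=G'+o(1)$. Then
\[
R=S(1+o(1)),\quad R(e\cdot\mathbf n)^2=\frac{(e\cdot v)^2}S+o(1)S,\quad|v'|^2=\frac{S^2}2(1+o(1)),
\]
and $e\cdot\sigma=o(1)$. Since $(e\cdot v)^2\le S^2-1$, this gives
\[
2(1-\al)\iint R|\mathbf t|^2\,\frac{\varpi_2(v')}{\varpi_2(v)}\dd\sigma\dd\bar\mu\le(1-\al)\Big(S-\frac1{2S}\Big)\varrho+o(1)S,\qquad\varrho=\frac{200+S^2}{198+2S^2}.
\]
We claim that
\begin{equation}\label{eq:num}
(1-\al)\Big(S-\frac1{2S}\Big)\varrho\le S-\sqrt2\,\al-cS\qquad(S\ge1,\ 0\le\al\le\tfrac12).
\end{equation}
Both sides are affine in $\al$, and $\varrho\to1/2$ at infinity. So it suffices to check strict inequality with $c=0$, for $\al=0$ and $\al=1/2$. We have $\varrho\le1.005$ for $S^2\le2$, and $\varrho\le1$ for $S^2\ge2$. This settles $\al=0$. For $\al=1/2$ and $\varrho=1$, the margin is $\frac S2+\frac1{4S}-\frac1{\sqrt2}>0.04$, and the excess of $\varrho$ over $1$ costs less than $0.003$. This proves \eqref{eq:num}.

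With Lemma \ref{lem:pov}(i) for $j=0,1$, we have obtained
\[
|D^j\mathcal G\phi|\le\Big[\big((1-c)\hat\lambda+C\big)N_j+C\hat\lambda\sum_{i<j}N_i\Big]\varpi_j\qquad(j=0,1,2).
\]
Consider the Duhamel formula with the factor $e^{-\int\hat\lambda}$. Each velocity derivative falling on this factor gains a factor $\jv^{-1}$ and so produces a term of lower order. The Duhamel map is therefore a contraction for the norm $\sup_te^{-Ct}(N_0+\delta N_1+\delta^2N_2)$, with $\delta$ small. This gives existence and the first bound.

By \eqref{eq:num} and \eqref{eq:interp}, the solution satisfies
\[
|(\partial_t+\hat\lambda)\,\partial_e^2\phi_t|\le\hat\lambda\big[(1-c)N_2(\phi_t)+CN_0(\phi_t)\big]\varpi_2 .
\]
Since $\hat\lambda\ge1/4$, the function $(C'Ae^{-c't}+C'B)\varpi_2$ is a supersolution for $C'$ large and $c'$ small. The second bound follows.
\end{proof}

\subsection{The limit model}

On the set $\{(z,x)\in\R^d\times\R:x\ge|z|^2\}$ we define the \emph{lift} of $\phi$ by
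\[
\Phi(z,x)=\E\,\phi\big(z+\sqrt{x-|z|^2}\,G\big),\qquad\text{so that}\qquad\phi(v)=\Phi(v,|v|^2).
\]
Set $S=\sqrt{1+x}$ and $W=|z|^2+(x-1)^2$.

\begin{lem}\label{lem:lift}
If $(N_0+N_2)(\phi_0)\le C$ and $|\Phi_0|\le CW+o(1)S^4$, then $(N_0+N_2)(\phi_L)\le Ce^{-cL}+o(1)$.
\end{lem}
\begin{proof}
Let $V=z+\sqrt{x-|z|^2}\,G$ collide with $Y=G'+o(1)$, and write $\sigma=G''+o(1)$. Then $|V-Y|=S(1+o(1))$, and
\[
V'=\frac z2+\frac12\Big(\sqrt{x-|z|^2}\,G+G'+SG''\Big)+o(1)S .
\]
The main term is an isotropic Gaussian vector with mean $z/2$ and second moment $(x+1)/2$. By Lemma \ref{lem:LY} and \eqref{eq:interp}, $(N_0+N_1)(\phi_t)\le C_L$. So the lift of $\phi_t$ satisfies
\[
\partial_t\Phi=\mathcal L_\infty\Phi-(1-2\al)S\,\Phi(0,1)+o(1)S^5,
\]
where
\[
\mathcal L_\infty\Phi(z,x)=2(1-\al)S\,\Phi\Big(\frac z2,\frac{x+1}2\Big)-(S-\sqrt2\,\al)\,\Phi(z,x).
\]
At the point $(0,1)$ this equation reads $\partial_t\Phi=\sqrt2\,\al\Phi+o(1)$. Thus $\Phi_t(0,1)=o(1)$ on $[0,L]$, and $\partial_t\Phi=\mathcal L_\infty\Phi+o(1)S^5$.

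The map $(z,x)\mapsto(z/2,(x+1)/2)$ divides $W$ by $4$. Hence, by \eqref{eq:25},
\[
\mathcal L_\infty W=-\big(\tfrac{1+\al}2S-\sqrt2\,\al\big)W\le-\tfrac1{25}W,\qquad\mathcal L_\infty S^4\le-\tfrac12S^5+CS^4 .
\]
The gain part of $\mathcal L_\infty$ preserves positivity. By Duhamel iteration, the second inequality gives a comparison principle among functions that are $O(S^4)$. Therefore $|\Phi_t|\le Ce^{-t/25}W+o(1)S^4$. Taking $x=|z|^2$ gives $N_0(\phi_t)\le Ce^{-t/25}+o(1)$, and Lemma \ref{lem:LY} concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
Let $\tau'=\tau+L+o(1)$ be the rescaled time at $s=L$. Let $\Theta_\mu$ and $\Theta_\nu$ be the maps $v\mapsto(v-\bu)/\ell$ which normalize $\mu_L$ and $\nu_L$. Both are $o(1)$-close to the identity. Apply \eqref{eq:dual} and Lemma \ref{lem:LY} to the functions $e\cdot v$ and $|v|^2$. This gives
\begin{equation}\label{eq:refit}
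(\Theta_\mu-\Theta_\nu)v=b_0+b_1v,\qquad|b_0|+|b_1|\le C_L(\|h_0\|_*+\epsilon_\tau).
\end{equation}

Let $N_0(\phi)+N_2(\phi)\le1$. Adding a combination of $1$, $v$ and $|v|^2$ to $\phi$ does not change $\langle\psi_{\tau'}-\psi_\al,\phi\rangle$. The lifts of these functions are $1$, $z$ and $x$. We may therefore assume that $\Phi$ and its gradient vanish at $(0,1)$, that is,
\begin{equation}\label{eq:orth}
\E\phi(G)=0,\qquad\E\nabla\phi(G)=0,\qquad\E[G\cdot\nabla\phi(G)]=0,
\end{equation}
while keeping $(N_0+N_2)(\phi)\le C$. Then $|\Phi|\le CW$. This follows from Taylor's formula near $(0,1)$, and from $|\Phi|\le CS^4$ elsewhere. Now
\[
\langle\psi_{\tau'}-\psi_\al,\phi\rangle=\langle h_L,\phi\circ\Theta_\mu\rangle+\langle\nu_L,\phi\circ\Theta_\mu-\phi\circ\Theta_\nu\rangle .
\]
Lemma \ref{lem:lift} applies to $\phi_0=\phi\circ\Theta_\mu$. By \eqref{eq:dual}, the first term is at most $(Ce^{-cL}+o(1))\|h_0\|_*+C_L\epsilon_\tau$. The second term equals
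\[
\E[(b_0+b_1G)\cdot\nabla\phi(G)]+o(1)(|b_0|+|b_1|),
\]
and the expectation vanishes by \eqref{eq:orth}. Using \eqref{eq:refit}, choose first $L$ and then $d$ large. We get
\[
\|\psi_{\tau'}-\psi_\al\|_*\le\tfrac12\|\psi_\tau-\psi_\al\|_*+C_L\epsilon_\tau .
\]
Every late time is reached by a chain of such windows starting in a fixed bounded interval. Iteration gives the result.
\end{proof}

\subsection{Strong convergence}

\begin{proof}[Proof of Theorem \ref{th:resc}, case (b)]
Constants may now depend on $d\ge6$, and the implied prefactors on the solution. Let $\Omega(h,\e)=\sup_{|z|\le\e}\|h(\cdot+z)-h\|$. We use the smoothing effect of the gain term, by a Fourier computation in the spirit of \cite{BD}.

Let $\psi^{(2)}$ be the rescaled version of $\mu^{(2)}$. Let $q$ be the part of $\Q_+(\psi^{(2)},\psi^{(2)})$ that comes from pairs with $R=|v-v_*|\ge\delta$. By \eqref{eq:rem}, $\|\Q_+(\psi_\tau,\psi_\tau)-q\|\le\delta+Ce^{-c\tau}$. The Fourier transform of $\mathrm d\sigma$ is a radial function $j$ with $|j(r)|\le C\min(1,r^{-(d-1)/2})$.

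Consider two such pairs, with relative speeds $R,\tilde R\ge\delta$ and midpoints at distance $\Delta$. Their contribution to $\int|\hat q(k)|^2|k|\dd k$ is at most
\[
R\tilde R\int\big|j(R|k|/2)\,j(\tilde R|k|/2)\,j(\Delta|k|)\big|\,|k|\dd k\le C\delta^{3-d}\Delta^{-2}.
\]
Since $U_2(\psi^{(2)})\le C$, we get $\|q\|^2_{\dot H^{1/2}}\le C\delta^{3-d}$. Split the $L^1$ norm at a radius $\rho$ and use the first moment of $q$ outside. This gives
\[
\Omega(q,\e)\le C\rho^{d/2}\delta^{(3-d)/2}\e^{1/2}+C/\rho .
\]
Taking $\delta$ and $1/\rho$ to be small powers of $\e$, we find $\beta\in(0,1)$ such that
\[
\Omega(\Q_+(\psi_\tau,\psi_\tau),\e)\le C(\e^\beta+e^{-c\tau}).
\]

We insert this in Duhamel's formula. By \eqref{eq:quarter}, the factor $e^{-\int_{s'}^s\lambda}$ is at most $e^{-(\tau-\tau')/4}$, and its Lipschitz constant is at most $(s-s')e^{-(\tau-\tau')/4}$. The scales at the two times differ by a factor at most $e^{(\tau-\tau')/20}$. Hence $\Omega(\psi_\tau,\e)\le C(\e^\beta+e^{-c\tau})$. Applied to the profile, this gives $\Omega(\psi_\al,\e)\le C\e^\beta$. Mollifying at scale $\e$, we obtain
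\[
\|\psi_\tau-\psi_\al\|\le C(\e^\beta+e^{-c\tau})+C\e^{-2}\|\psi_\tau-\psi_\al\|_*.
\]
By Proposition \ref{prop:weak}, a suitable choice of $\e$ makes this exponentially small. The weight $e^{a_0|\xi|/2}$ is recovered from Theorem \ref{th:compact}(i) by the Cauchy--Schwarz inequality.
\end{proof}

\section{Back to the original variables}

\begin{proof}[Proof of Theorem \ref{th:main}]
Applying Theorem \ref{th:resc} to a profile shows that $\psi_\al$ is the only one. For any solution, the same theorem gives
\[
\ba[\psi_\tau]=\ba_\al+O(e^{-\omega\tau}),\qquad\bb[\psi_\tau]=\bb_\al+O(e^{-\omega\tau}).
\]
Let $\kappa_\al=\al(\ba_\al+\bb_\al)/2$. Integrating \eqref{eq:ode} in $\tau$, we find $A_1,A_2>0$ such that $n\sim A_1e^{-\al\ba_\al\tau}$ and $n\ell\sim A_2e^{-\kappa_\al\tau}$. Since $\mathrm dt/\mathrm d\tau=1/(n\ell)$, we get $e^{\kappa_\al\tau}\sim\kappa_\al A_2t$. This gives the equivalents of $n$ and of $T=\ell^2/d$. The weighted distance between $f$ and $f_\al$ is at most $Cne^{-\omega\tau}\le Ct^{-\vartheta}$.

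Finally, $\Sigma_{\psi_\al}$ is radial and convex, hence nondecreasing in $|\xi|$. So $\bb_\al\ge\ba_\al$, and $\ell$ is bounded. By radial symmetry and \eqref{eq:ode}, $\partial_\tau\bu=O(\ell e^{-\omega\tau})$, and $\bu$ converges.
\end{proof}

\part{Appendices}
\appendix

\section{Moments and Cauchy theory}\label{app:mom}

\begin{proof}[Proof of Lemma \ref{lem:pov}]
(i) We have $|v'|^2=(|v|^2+|v_*|^2)(1+b\sigma_1)/2$ with $|b|\le1$, and $\int\sigma_1^2\dd\sigma\le1/2$. Hence
\begin{equation}\label{eq:pov}
2\int|v'|^k\dd\sigma\le\varrho_k(|v|^2+|v_*|^2)^{k/2},
\end{equation}
with $\varrho_k=3/4$ for $k\ge4$. By the Cauchy--Schwarz inequality we may take $\varrho_k=\sqrt3/2<7/8$ for $k\ge3$. This gives (i).

(ii) Let $x\ge y$ be the two speeds, so that $x-y\le R\le2x$. By \eqref{eq:pov},
\[
R\Big[2\int|v'|^k\dd\sigma-x^k-y^k\Big]\le-\tfrac14x^{k+1}+C_kx^ky .
\]
Integrate against $\frac12\mu\otimes\mu$ and use $\al\ba\le2M_1$.

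(iii) We have $\partial_th=(1-\al)\Q_+(h,g)-\frac12\Sigma_gh-\frac12\Sigma_hg$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\|h\|_4\le\frac12\iint R\Big[2\int w_4(v')\dd\sigma-w_4(v)+w_4(v_*)\Big]|h|(\mathrm dv)\,g(\mathrm dv_*).
\]
Use (i) and $\Sigma_g(v)\ge|v|\,\|g\|-\|g\|_1$.

(iv) We use polynomial approximations of the weight, as in \cite{ACGM}. Let $p_A(r)=(1+Ar/N)^N$ and $E_A=\E p_A(|X|)$. For $0\le b\le1$,
\[
p_A(r+r')\le p_A(r)p_A(r'),\qquad p_A(br)\le e^{-(1-b)\min(Ar,N)/2}p_A(r).
\]
If $|v_*|\le|v|$, then $|v'|\le b|v|+|v_*|/2$ with $b=\sqrt{(1+|\sigma_1|)/2}$. The function $\delta(r)=\int e^{-(1-b)r/2}\dd\sigma$ tends to zero at infinity, uniformly in $d$. Suppose that $E_{A/2}\le H$. Choose $r_0$ with $16H\delta(r_0)\le1$, and take $N\ge r_0$. Then
\[
\langle\Q_+(\mu,\mu),p_A\rangle\le4H\,\E\big[|X|\,p_A\,\delta(\min(A|X|,N))\big]\le\tfrac14\E[|X|p_A]+4HKe^{r_0}.
\]
Let $A=\min(s/4,\bar A)$. We have $\lambda(v)\ge|v|-2K$, $\partial_Ap_A\le rp_A$ and $\E[|X|p_A]\ge\rho(E_A-e^{\bar A\rho})$ for any $\rho>0$. For $\rho\ge8K$ we obtain
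\[
\partial_sE_A\le-\tfrac\rho4E_A+\tfrac\rho2e^{\bar A\rho}+4HKe^{r_0},\qquad\text{hence}\qquad E_A\le2e^{\bar A\rho}+16HKe^{r_0}/\rho .
\]
First take $H=5$, $\rho=80Ke^{r_0}$ and $\bar A=1/(2\rho)$. The last bound is then less than $5$, so the assumption $E_{A/2}\le5$ persists by continuity. Next, a bound for a given $\bar A$ provides the constant $H$ for $2\bar A$. After finitely many doublings we reach $\bar A\ge S/4$. Let $N\to\infty$.
\end{proof}

We now construct solutions. Suppose first that $f_0$ has moments of all orders, and replace the kernel $R$ by $\min(R,N)$. Picard iteration gives a global nonnegative solution with nonincreasing mass and energy. By \eqref{eq:pov}, $\frac{\mathrm d}{\mathrm dt}\|f\|_k\le C_k\|f\|_1\|f\|_k$ for $k\ge4$, uniformly in $N$. These solutions are tight and uniformly Lipschitz in total variation. Since the weak form of the collision operator has a continuous integrand, any weak limit solves \eqref{BE}. Uniqueness follows from Lemma \ref{lem:pov}(iii).

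For a general admissible datum, restrict $f_0$ to large balls. The masses of the corresponding solutions are locally bounded below, because $n'\ge-2n\|f\|_1$. Lemma \ref{lem:pov}(ii) and $M_{k+1}\ge M_k^{1+1/k}$ then bound all moments, locally for $t>0$ and uniformly in the truncation. A weak limit is a solution.

\section{Proof of Lemma \ref{lem:lin}}\label{app:lin}

We use the factorization method of \cite{Mo,GMM}, with a splitting adapted to measures. Let $\mathscr Kh=2\Q_+(h,\M)-\Sigma_h\M$, and write $\mathscr L=\mathcal A+\mathcal B$ with
\[
\mathcal Ah=\mathscr K(h\mathbf 1_{|v|\le\rho}),\qquad\mathcal Bh=\mathscr K(h\mathbf 1_{|v|>\rho})-\Sigma_\M h .
\]
By Lemma \ref{lem:pov}(i), $\|\mathscr K\delta_v\|_4\le\frac78\Sigma_\M(v)w_4(v)+C\jv$. For $\rho$ large and $|v|>\rho$, this is at most $\frac9{10}\Sigma_\M w_4\le(\Sigma_\M-\omega_\star)w_4$. Moreover $\omega_\star\le\inf\Sigma_\M$, since the essential spectrum of $\mathscr L$ in $L^2(\M^{-1})$ is the range of $-\Sigma_\M$. So the Duhamel series defines $e^{t\mathcal B}$ on measures, and $\|e^{t\mathcal B}h\|_4\le e^{-\omega_\star t}\|h\|_4$.

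By Carleman's representation, $\Q_+(\delta_v,\M)$ has the density
\[
v'\longmapsto\frac{c_d}{|v'-v|}\int_{y\perp(v'-v)}|v'+y-v|^{3-d}\,\M(v'+y)\dd y .
\]
Here $|v'+y-v|\ge|y|$. If $|v|\le\rho$, the hyperplane of integration lies at distance at least $|v'|-2\rho$ from the origin. Since $d\ge3$, the density is at most $C|v'-v|^{-1}e^{C|v'|}\M(v')$, and it is bounded in $L^2(\M^{-1})$ uniformly in $|v|\le\rho$. Thus $\mathcal A$ maps finite measures boundedly into $L^2(\M^{-1})$, and
\[
e^{t\mathscr L}=e^{t\mathcal B}+\int_0^te^{(t-t')\mathscr L}\mathcal A\,e^{t'\mathcal B}\dd t'.
\]
Let $\Pi h$ be the combination of $\M$, $v\M$ and $|v|^2\M$ having the same mass, momentum and energy as $h$. By conservation, $\Pi e^{t\mathscr L}=\Pi$. Apply $\mathrm{Id}-\Pi$ to the last identity, and use the spectral gap in $L^2(\M^{-1})$ inside the integral. This gives
\[
\|e^{t\mathscr L}h-\Pi h\|_4\le C(1+t)e^{-\omega_\star t}\|h\|_4,
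\]
which implies both statements. \qed

\end{document}
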